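\documentclass{amsproc}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{defi}{Definition}[section]
\newtheorem{theo}[defi]{Theorem}
\newtheorem{co}[defi]{Corollary}
\newtheorem{pr}[defi]{Proposition}
\newtheorem{re}[defi]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}

\title[Smooth non-properness sets]{Smooth non-properness sets of polynomial mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S\subset\C^3$ be a smooth rational surface. We prove that $S$ is
the non-properness set of a generically finite polynomial mapping
$\C^3\to\C^3$ if and only if $S$ is isomorphic to a cylinder
$\Gamma\times\C$. More generally, every smooth non-properness set in
$\C^3$ is the cotangent bundle of an affine curve. Conversely, every such
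surface in $\C^3$ occurs, provided that the canonical class of the curve
is torsion. We also prove that every hypersurface of $\C^n$ isomorphic to
a cylinder is a non-properness set, however it is embedded.
\end{abstract}

\maketitle

\section{Introduction.}
Let $f:\C^n\to\C^n$ be a generically finite polynomial mapping, and let
$S_f$ be the set of points over which $f$ fails to be proper. The
geometry of $S_f$ is the subject of \cite{jel1}, \cite{jel2}, \cite{sta}
and \cite{jl2}, among others. The basic result is due to Jelonek: if
$S_f$ is not empty, then it is a hypersurface covered by polynomial
curves. The inverse problem asks which hypersurfaces of $\C^n$ are equal
to $S_f$ for some $f$. We know of no published answer for $n\ge3$, even
for smooth rational surfaces in $\C^3$.

In this note we answer the question for these surfaces, and for all
smooth surfaces in $\C^3$ whose components have irregularity at most one.
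Such a surface is a non-properness set exactly when it is isomorphic to a
cylinder $\Gamma\times\C$. In particular the answer does not depend on
the embedding. It cannot be read off from uniruledness and rational
homology: the surface $x+x^2y+z^2=0$ is smooth, $\Q$-acyclic and
dominated by $\C^2$, but it is not a non-properness set.

The proof rests on two theorems valid in every dimension. The first
restricts the coverings of a smooth non-properness set whose Galois group
is a $p$-group. The second constructs $f$ with $S_f=H$ for every
hypersurface $H$, possibly singular or reducible, which is the total space
of a torsion line bundle.

We do not solve the inverse problem for arbitrary hypersurfaces. Among
smooth surfaces in $\C^3$ we leave one case undecided, namely cotangent
bundles of affine curves whose canonical class has infinite order. We do
not know whether any such surface embeds in $\C^3$.

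\section{Preliminaries.}
All varieties are complex and reduced, but they may be reducible. We
assume that $n\ge2$. Topological notions refer to the Euclidean topology.

\begin{defi}
Let $f:\C^n\to\C^m$ be a generically finite polynomial mapping. Its
\emph{non-properness set} $S_f$ consists of all limits $\lim f(x_k)$,
where $x_k\in\C^n$ and $|x_k|\to\infty$.
\end{defi}

Equivalently, the complement of $S_f$ is the largest Zariski open set over
which $f$ is finite (see \cite{jel1}, \cite{jel2}). We use Jelonek's
theorem in the following form. For the passage from polynomial curves to
cylinders see \cite{sta} and \cite[Proposition 2.6]{jl1}.

\begin{theo}[\cite{jel1}, \cite{jel2}]\label{jelonek}
Let $f:\C^n\to\C^n$ be a generically finite polynomial mapping. Every
irreducible component $T$ of $S_f$ is a hypersurface, and there is a
dominant morphism $W\times\C\to T$ with $\dim W=n-2$.
\end{theo}

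Write $x$ for the coordinates in the source and $y$ for those in the
target. Let $\Tr:\C(x)\to\C(y)$ be the trace of the field extension given
by $f$. Thus $\Tr\psi(y)=\sum_{f(x)=y}\psi(x)$ for general $y$. The next
fact is a variant of the description of $S_f$ by minimal polynomials in
\cite{jel1}.

\begin{pr}\label{trace}
Let $h\in\C[y]$ be an irreducible polynomial with $\{h=0\}\subset S_f$.
There are $\psi\in\C[x]$ and $g\in\C[y]$ such that $\Tr\psi=g/h$ and $h$
does not divide $g$.
\end{pr}

\begin{proof}
Suppose that no trace $\Tr(x_i^k)$ has a pole along $\{h=0\}$. By Newton's
identities, the characteristic polynomials of $x_1,\dots,x_n$ then have
coefficients in $\C[y][1/r]$ for some $r$ not divisible by $h$. Hence $f$
is finite over $\{r\neq0\}$. This set meets $\{h=0\}$, a contradiction.

So some $\psi_0\in\C[x]$ has trace $g/(h^kr)$, where $k\ge1$ and $h$
divides neither $g$ nor $r$. Take $\psi=\psi_0\cdot((h^{k-1}r)\circ f)$.
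\end{proof}

We need to extend finite mappings. For mappings of affine spaces this was
done by Kwieci\'nski \cite{kw}. The version below follows from Nagata's
proof of the normalization lemma.

\begin{pr}\label{ext}
Let $E\subset Y\subset\C^m$ be closed subvarieties with $\dim Y=n$. Every
finite morphism $\varphi:E\to\C^n$ extends to a finite morphism
$Y\to\C^n$.
\end{pr}

\begin{proof}
Extend $\varphi$ to a polynomial mapping on $\C^m$. On $E$, each
coordinate $y_j$ satisfies an equation $P_j(\varphi;y_j)=0$ which is monic
in $y_j$. Put $w_j=P_j(\varphi;y_j)\in\C[Y]$. The mapping
$(\varphi,w):Y\to\C^n\times\C^m$ is finite, and it equals $(\varphi,0)$
on $E$.

Let $Y'\subset\C^{N+1}$ be a proper closed subvariety. For $e$ large, the
mapping
$$(v_1,\dots,v_N,t)\mapsto(v_1-t^{e},v_2-t^{e^2},\dots,v_N-t^{e^N})$$
is finite on $Y'$. Indeed, in the new coordinates a fixed non-zero
equation of $Y'$ has constant leading coefficient with respect to $t$.
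This mapping sends $(v,0)$ to $v$. Apply it $m$ times, starting from the
image of $Y$ in $\C^{n+m}$. The composition is finite, and it equals
$\varphi$ on $E$.
\end{proof}

Our topological tool is a theorem of Andreotti and Narasimhan, which
refines a result of Serre.

\begin{theo}[\cite{an}]\label{runge}
If $U\subset\C^n$ is a Stein open set which is Runge, then
$H_k(\C^n,U;\Z)=0$ for $k>n$, and $H_n(\C^n,U;\Z)$ is torsion free.
\end{theo}

We pass to coverings by the standard filtration argument of Smith theory.

\begin{pr}\label{cover}
Let $\rho$ be a continuous plurisubharmonic function on $\C^n$ such that
$U=\{\rho<1\}$ is semialgebraic. Let $U'\to U$ be a principal covering,
not necessarily connected, whose group $G$ is a finite $p$-group. Then
$H^n(U';\C)=0$.
\end{pr}

\begin{proof}
Such a sublevel set is Stein and Runge (see \cite[Section 4.3]{hor}).
Theorem \ref{runge} and the universal coefficient theorem give
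$$H_n(U;\F_p)=H_{n+1}(\C^n,U;\F_p)=0.$$
As $G$ is a $p$-group, the module $\F_p[G]$ has a filtration whose
quotients are the trivial module $\F_p$. Therefore
$H_n(U';\F_p)=H_n(U;\F_p[G])=0$.

The semialgebraic set $U$ has the homotopy type of a finite complex, and
hence so has $U'$. Thus $H_n(U';\Z)$ is finitely generated. Its tensor
product with $\F_p$ vanishes, so it is finite.
\end{proof}

We close this section with some facts about surfaces.

\begin{defi}
An \emph{$\mathbb A^1$-fibration} of a smooth irreducible affine surface
$T$ is a surjective morphism $\pi:T\to\Gamma$ onto a smooth curve such
that $\pi^{-1}(\Gamma_0)\cong\Gamma_0\times\C$ over some non-empty Zariski
open set $\Gamma_0\subset\Gamma$.
\end{defi}

\begin{theo}\label{surf}
Let $T$ be a smooth irreducible affine surface.

1) If $T$ is dominated by $W\times\C$, where $W$ is a curve, then $T$ has
an $\mathbb A^1$-fibration.

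2) Every fiber of an $\mathbb A^1$-fibration of $T$, taken with its
reduced structure, is a disjoint union of affine lines.

3) An $\mathbb A^1$-fibration of $T$ whose fibers are all reduced and
irreducible is locally trivial in the Zariski topology.
\end{theo}

In 1) the logarithmic Kodaira dimension of $T$ is $-\infty$, so the
theorem of Fujita, Miyanishi and Sugie applies. For this theorem and for
2) see \cite[Chapter 3, Section 1]{miy}. Statement 3) is a case of
\cite[Theorem 1]{km}.

\begin{pr}\label{betti}
Let $\pi:T\to\Gamma$ be an $\mathbb A^1$-fibration, and let $r_c$ be the
number of components of $\pi^{-1}(c)$. Then
$$b_2(T)\ge b_2(\Gamma)+\sum_{c\in\Gamma}(r_c-1).$$
\end{pr}

\begin{proof}
By Theorem \ref{surf}, 2), we have $\chi(T)=\chi(\Gamma)+\sum(r_c-1)$.
Since $T$ is affine, $\chi(T)=1-b_1(T)+b_2(T)$. The injective mapping
$H^1(\Gamma;\Q)\to H^1(\Gamma_0\times\C;\Q)$ factors through $H^1(T;\Q)$.
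Hence $b_1(T)\ge b_1(\Gamma)$, and the inequality follows.
\end{proof}

\section{Main Result.}
For a smooth curve $\Gamma$ we denote by $T^*\Gamma$ the total space of
its canonical bundle $K_\Gamma$. Our main theorem reads as follows.

\begin{theo}\label{main}
Let $S\subset\C^3$ be a non-empty smooth closed surface, not necessarily
connected.

1) If $S=S_f$ for a generically finite polynomial mapping
$f:\C^3\to\C^3$, then $S\cong T^*\Gamma$ for a smooth affine curve
$\Gamma$.

2) If $S\cong T^*\Gamma$ and $K_\Gamma$ has finite order in
$\Pic(\Gamma)$, then $S=S_f$ for some such $f$.
\end{theo}

We first prove two results in arbitrary dimension, one for each part.

\begin{theo}\label{obstruction}
Let $f:\C^n\to\C^n$ be a generically finite polynomial mapping, and let
$T$ be a connected component of $S_f$ which is smooth. Let $T'\to T$ be a
connected \'etale Galois covering whose group is a finite $p$-group,
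possibly trivial. Then $H_{n-1}(T';\Q)=0$.
\end{theo}

\begin{proof}
Let $h$ be an irreducible equation of $T$, and put
$dy=dy_1\wedge\dots\wedge dy_n$. The Poincar\'e residue $\omega_0$ of
$dy/h$ is a nowhere vanishing regular $(n-1)$-form on $T$. Functions and
forms on $T$ keep their names when lifted to $T'$. Fix an $(n-1)$-cycle
$a$ on $T'$. We will show that every regular $(n-1)$-form on $T'$ has
integral zero over $a$.

\emph{Step 1. We extend the covering.} Choose an open neighborhood $V$ of
$T$ which is disjoint from $S_f\setminus T$ and has a continuous
retraction onto $T$. Take $R$ so large that the image of $a$ in $\C^n$
lies in the ball $\{|y|<R\}$. By compactness, for small $\varepsilon>0$
the Stein open set
$$N=\{y:\ |y|<R,\ |h(y)|<\varepsilon\}$$
is contained in $V$. Pull $T'\to T$ back by the retraction. We obtain a
finite covering $N'\to N$, and $N'$ is again a Stein manifold. Its smooth
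hypersurface $D=\{h=0\}$ is the preimage of $T\cap N$ in $T'$. In
particular $a$ is a cycle on $D$.

Put $U=f^{-1}(N)$ and $U'=U\times_N N'$, and let $f':U'\to N'$ be the
projection. We have $U=\{\rho<1\}$ for the plurisubharmonic function
$$\rho=\max\big(|f|/R,\ |h\circ f|/\varepsilon\big).$$
Hence $H^n(U';\C)=0$ by Proposition \ref{cover}. Since
$N\cap S_f\subset T$, the mapping $f'$ is proper over $N'\setminus D$.

\emph{Step 2. We take traces of forms}, as in the classical proof of
Abel's theorem. Let $\psi$ and $g$ be given by Proposition \ref{trace}.
Let $\varphi\in\C[T']$. By Cartan's Theorem B, the restriction of
$\varphi$ to $D$ extends to a holomorphic function $\Phi$ on $N'$. The
holomorphic $n$-form
$$\theta=\psi\cdot f'^*(\Phi\,dy)$$
on $U'$ is closed, so it is exact by Step 1.

Over $N'\setminus D$ the direct image of currents under $f'$ is defined,
and it commutes with $d$. A change of variables outside a set of measure
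zero gives
$$f'_*\theta=(\Tr\psi)\,\Phi\,dy=g\,\Phi\,\frac{dy}{h}.$$
Thus this form is exact on $N'\setminus D$ as a current, and therefore its
de Rham class is zero. Integrate it over the boundary of a thin tube
around $a$. By Leray's residue formula we get
\begin{equation}\label{period}
\int_a g\,\varphi\,\omega_0=0\qquad\text{for every }\varphi\in\C[T'].
\end{equation}

\emph{Step 3. We remove the factor $g$.} Consider the ideal
$$I=\Big\{u\in\C[T']:\ \int_a u\,\omega=0
\text{ for every regular $(n-1)$-form $\omega$ on $T'$}\Big\}.$$
By (\ref{period}) it contains $g$, so it is not zero. If $\xi$ is a
regular vector field on $T'$ and $\omega$ is a form of top degree, then
$$\xi(u)\,\omega=d(u\,\iota_\xi\omega)-u\,d(\iota_\xi\omega).$$
By Stokes' formula, $u\in I$ implies $\xi(u)\in I$.

The variety $T'$ is smooth, irreducible and affine. So at any given point
some iterated derivative of $g$ along regular vector fields does not
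vanish. Hence $I$ has no zeros, and $1\in I$. By Grothendieck's comparison
theorem \cite{gro}, every class in $H^{n-1}(T';\C)$ is represented by a
regular form. Therefore the class of $a$ in $H_{n-1}(T';\Q)$ is zero.
\end{proof}

\begin{theo}\label{construction}
Let $H\subset\C^n$ be a hypersurface isomorphic to the total space of a
line bundle $L$ over an affine variety $Z$. Assume that $L$ has finite
order in $\Pic(Z)$. Then there is a generically finite polynomial mapping
$f:\C^n\to\C^n$ with $S_f=H$. More generally, the image of any finite
morphism $H\to\C^n$ is the non-properness set of such a mapping.
\end{theo}

\begin{proof}
Let $h$ be a reduced equation of $H$. Choose generators $c_1,\dots,c_r$ of
the algebra $\C[Z]$, and sections $\ell_1,\dots,\ell_s$ which generate the
dual bundle $L^*$. All of these are regular functions on $H$. Extend them
to polynomials on $\C^n$, denoted by the same letters.

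The mapping $(c,\ell)$ embeds $H$ in $\C^{r+s}$ as the closed set
$$\Lambda=\{(z,e)\in Z\times\C^s:\ A(z)e=0\},$$
where $A$ is a polynomial matrix. The fibers of $\Lambda\to Z$ are lines.
There are also polynomials $Q_i$ with $x_i=Q_i(c,\ell)$ on $H$.

Fix finitely many equations $P$ of $Z\subset\C^r$. The polynomials
\begin{equation}\label{relations}
x_i-Q_i(c,\ell),\qquad P(c),\qquad\text{the entries of }A(c)\ell
\end{equation}
vanish on $H$. Choose $\nu\ge1$ such that each of them is the product of
$h$ and a polynomial of degree less than $\nu$. Let $d$ bound the degrees
of $h$, $c_i$, $\ell_j$ and $Q_i$. Take an integer
$$M>\max(\nu d,\ d^3)\qquad\text{with}\qquad L^{\otimes M}\cong L.$$
The sections $\ell_j^M$ generate $(L^*)^{\otimes M}$. So the set
$$E=\{(z,\lambda e_1^M,\dots,\lambda e_s^M):\ (z,e)\in\Lambda,\ \lambda\in\C\}
\subset\C^{r+s}$$
is closed and isomorphic to the total space of $L^{\otimes M}$. Thus
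$E\cong H$.

Now define
$$F=\big(c;\ h\ell_1^M,\dots,h\ell_s^M;\ (hx^\alpha)_{|\alpha|\le\nu}\big):
\C^n\to\C^m.$$
Its components include $h$ and all $hx_i$, so $F$ is injective outside
$H$. We claim that
\begin{equation}\label{claim}
S_F=E\times\{0\}.
\end{equation}

Let $x$ run through a sequence tending to infinity along which $F(x)$
converges. Then $c(x)$ tends to a point $z$, and $h(x)=O(|x|^{-\nu})$.
Consequently all the polynomials (\ref{relations}) tend to zero. This
gives $z\in Z$ and $|x|=O((1+|\ell|)^d)$. In particular $|\ell|\to\infty$.

The numbers $h\,|\ell|^M$ are bounded. After passing to a subsequence, we
may assume that $h\,|\ell|^M\to\lambda$ and $\ell/|\ell|\to e$. Then
$A(z)e=0$ and $h\ell_j^M\to\lambda e_j^M$. Moreover,
$$hx^\alpha=O(|\ell|^{\nu d-M})\to0\qquad\text{for }|\alpha|\le\nu.$$
So the limit of $F(x)$ lies in $E\times\{0\}$.

Conversely, fix $(z,e)\in\Lambda$ with $e\ne0$, and fix $\lambda\in\C$.
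For real $t\to\infty$ let $q_t\in H$ be the point with $c(q_t)=z$ and
$\ell(q_t)=te$. Then $|q_t|=O(t^d)$. Choose a vector $v$ at which the
leading form of $h$ does not vanish, and consider the polynomial
$$u\mapsto h(q_t+uv)-\lambda t^{-M}.$$
Its degree and its leading coefficient do not depend on $t$, and its
constant term is $-\lambda t^{-M}$. Hence it has a root $u_t=O(t^{-M/d})$.

Put $x_t=q_t+u_tv$. On the segment from $q_t$ to $x_t$, the derivatives of
$c$ and $\ell$ are $O(t^{d^2})$. Since $M>d^3$, we obtain
$$c(x_t)=z+o(1),\qquad \ell(x_t)=te+o(1),\qquad h(x_t)=\lambda t^{-M}.$$
Thus $|x_t|\to\infty$. Also $h(x_t)x_t^\alpha=O(t^{\nu d-M})\to0$ for
$|\alpha|\le\nu$. Therefore
$F(x_t)\to(z,\lambda e_1^M,\dots,\lambda e_s^M,0)$, which proves
(\ref{claim}).

Finally, let $\varphi:H\to\C^n$ be a finite morphism, for instance the
inclusion. Regard it as a morphism on $E\times\{0\}$. This set lies in the
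$n$-dimensional variety $Y=\overline{F(\C^n)}$. By Proposition \ref{ext},
$\varphi$ extends to a finite morphism $\gamma:Y\to\C^n$. The mapping
$f=\gamma\circ F$ is generically finite. As $\gamma$ is proper, we have
$S_f=\gamma(S_F)=\varphi(H)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part 2) is a case of Theorem \ref{construction}. For part 1), let $T$ be
any smooth connected component of a non-properness set in $\C^3$. By
Theorems \ref{jelonek} and \ref{surf}, $T$ has an $\mathbb A^1$-fibration.
Let $\pi:T\to\Gamma$ be any such fibration. Theorem \ref{obstruction}
gives $b_2(T)=0$. By Proposition \ref{betti}, the curve $\Gamma$ is affine
and all fibers of $\pi$ are irreducible.

Suppose that some fiber is not reduced, say $\pi^*(c)=kB$ with
$B\cong\C$ and $k\ge2$. Let $p$ be a prime factor of $k$. The Picard group
of a smooth affine curve is a quotient of a Jacobian, so it is divisible.
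Hence there are a rational function $\varphi$ and a divisor $\Delta$ on
$\Gamma$ such that
$$\operatorname{div}\varphi=c-p\Delta.$$
Let $\Gamma'$ and $T'$ be the normalizations of $\Gamma$ and $T$ in the
fields obtained by adjoining $\varphi^{1/p}$. Both extensions are cyclic
of degree $p$, because $\varphi$ is not a $p$-th power in $\C(\Gamma)$ and
$\C(T)$ is purely transcendental over $\C(\Gamma)$.

The divisor of $\varphi\circ\pi$ on $T$ is $kB-p\,\pi^*\Delta$, which is
divisible by $p$. So $T'\to T$ is \'etale, and $T'$ is a smooth
irreducible affine surface. The induced morphism $T'\to\Gamma'$ is an
$\mathbb A^1$-fibration.

Exactly one point $c'\in\Gamma'$ lies over $c$. The fiber over $c'$ is
therefore the whole preimage of $B$ in $T'$. As $B$ is simply connected,
this preimage consists of $p$ disjoint lines. Proposition \ref{betti} now
gives $b_2(T')\ge p-1>0$, contrary to Theorem \ref{obstruction}.

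Thus all fibers of $\pi$ are reduced and irreducible, and $\pi$ is locally
trivial by Theorem \ref{surf}, 3). It is then a torsor under a line bundle
$L$. Since $\Gamma$ is affine, the torsor is trivial, so $T$ is the total
space of $L$.

The canonical bundle of $T$ is $\pi^*(K_\Gamma\otimes L^{-1})$. It is
trivial, because $T$ is a smooth hypersurface in $\C^3$. Restricting it to
the zero section, we get $L\cong K_\Gamma$. Applying this to each
component of $S$ proves 1).
\end{proof}

By the irregularity of an irreducible surface we mean that of a smooth
projective model.

\begin{co}\label{cyl}
Let $S\subset\C^3$ be a non-empty smooth closed surface whose components
have irregularity at most one, for example a smooth rational surface. The
following conditions are equivalent:

1) $S=S_f$ for a generically finite polynomial mapping $f:\C^3\to\C^3$;

2) $S\cong\Gamma\times\C$ for a smooth affine curve $\Gamma$.
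\end{co}

\begin{proof}
If 1) holds, then $S\cong T^*\Gamma$ by Theorem \ref{main}. Every
component of $\Gamma$ has genus at most one, so $K_\Gamma$ is trivial. The
converse follows from Theorem \ref{construction}.
\end{proof}

\begin{re}
{\rm The coverings in Theorem \ref{obstruction} are essential. Consider
the smooth surface $T=\{x+x^2y+z^2=0\}$. It is dominated by $\C^2$ through
$$\sigma(u,v)=(-u^2,\ -2uv-u^4v^2,\ u+u^4v),$$
so $b_1(T)=0$. The function $x$ is an $\mathbb A^1$-fibration over $\C$
with irreducible fibers, so $\chi(T)=1$. Hence $T$ is $\Q$-acyclic.
However, the fiber $x=0$ is double. By the proof of Theorem \ref{main},
$T$ is not a connected component of any set $S_f$.

On the other hand, $T$ is an irreducible component of $S_f$ for
$$f(u,v,w)=\sigma(u,vw)+(0,0,w).$$
To see this, let $w\to0$ with $u$ and $vw\neq0$ fixed. So in Theorem
\ref{obstruction} one cannot replace connected components by irreducible
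ones.}
\end{re}

The two parts of Theorem \ref{main} would give a single criterion for all
smooth surfaces if the following question had a positive answer.

\vspace{2mm}\noindent{\bf Question.} {\it Let $\Gamma$ be a smooth affine
curve such that $T^*\Gamma$ has a closed embedding in $\C^3$. Must
$K_\Gamma$ have finite order in $\Pic(\Gamma)$?}

\end{document}
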